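# The magnetization of the superintegrable chiral Potts model near a boundary and near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxter's determinant for the magnetization $\mathcal M_r$ of the $N$-state superintegrable chiral Potts model has previously been evaluated in the bulk, at a fixed temperature below the critical one. We evaluate it at any distance from a fixed-spin boundary and at any temperature. At criticality the magnetization decays with exponent $r(N-r)/2N^2$ and an explicit amplitude. For one choice of weights it is a ratio of Barnes functions in every row. The critical profile of the hamiltonian model and the near-critical scaling function are both Painlevé III tau functions. We also derive the joint scaling limit in the temperature, the distance and the circumference $L$. In particular, Baxter's finite-$L$ order parameter vanishes at criticality as $L^{-r(N-r)/4N}$.

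## 1 Introduction

In [1] Baxter considered the superintegrable chiral Potts model on a cylinder of $L$ columns, with the spins fixed at both ends. He conjectured a determinant for the average $\mathcal M_r$ of $\omega^{r\sigma}$, where $\sigma$ is an interior spin, $\omega=e^{2\pi i/N}$ and $0<r<N$. He later proposed an equivalent sum [2]. Iorgov *et al* [3] proved the sum, Baxter [4] showed that it equals the determinant, and Au-Yang and Perk [5] gave another derivation.

When both ends of the cylinder are removed to infinity the expression factorizes. For a fixed value $k'<1$ of the temperature variable, its large-$L$ limit is [3, 6]

$$\mathcal M_r=(1-k'^2)^{\Delta},\qquad \Delta=\tfrac12\nu(1-\nu),\qquad \nu=r/N. \tag{1.1}$$

This is the order parameter conjectured in [7] and first derived in [8].

These evaluations keep the spin infinitely far from the boundary, and keep $k'$ away from its critical value 1. Here we remove both restrictions, for all $N$ and $r$, and obtain the following.

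- The half-plane magnetization at every distance and every $k'>0$ is given by (5.4) and (5.5). Formula (1.1) is its value at infinite distance.
- At $k'=1$ we find the closed form (6.3) and the decay law (6.4).
- The critical hamiltonian profile and the near-critical scaling function satisfy the Painlevé III equation (7.6).
- When $1-k'$ is of order $L^{-N/2}$ and the distance is of order $L^{N/2}$, the magnetization has the scaling limit (8.6). The expression whose limit is (1.1) scales as in (8.7).

In the Ising case $N=2$ the profile and its Painlevé form are due to Bariev [9] (see also [10, 11]), and the critical product formula is due to Chelkak, Hongler and Mahfouf [12]. For general $N$, Baxter [13] obtained the correlation length exponents $1$ and $2/N$ from the partition function, and Cardy [14] discussed them by field theory. Our results establish the corresponding anisotropic scaling of the magnetization. We know of no earlier derivation of them for $N>2$.

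The only properties of the model that we take from the literature are (2.4) and (2.5) below. Throughout, $C$ and $c$ denote positive constants independent of $L$.

## 2 Partition functions

### Definition

The spins take values in $\mathbb Z_N$ and lie on a square lattice drawn diagonally, with $L$ spins in each periodic row. As in [1], the transfer matrix is $T_{\sigma\sigma'}=\prod_i\mathcal W(\sigma_i-\sigma'_{i+1})\overline{\mathcal W}(\sigma_i-\sigma'_i)$, where

$$\mathcal W(n)=\mu^n\prod_{l=1}^n\frac{1-\omega^ly}{1-\omega^lx},\qquad \overline{\mathcal W}(n)=\mu^{-n}\prod_{l=1}^n\frac{\omega-\omega^lx}{1-\omega^ly},$$

$$\mu^N=\frac{x^N-1}{y^N-1},\qquad k'=\frac{(x^N-1)(y^N-1)}{y^N-x^N}.$$

We take $k'>0$ and $x>1$, and define $a,b,G$ by

$$a=1-k',\qquad b=1+k',\qquad x^N=\frac{G+b}{G+a}. \tag{2.1}$$

Thus $G+a>0$, and we also require $G>0$. The value $G=b$ corresponds to $y\to\infty$ with $\mu y$ finite, where the weights remain finite.

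The associated hamiltonian is

$$\mathcal H=-2\sum_{i=1}^L\sum_{n=1}^{N-1}\frac{Z_i^nZ_{i+1}^{-n}+k'X_i^n}{1-\omega^{-n}}, \tag{2.2}$$

where $Z_i$ multiplies by $\omega^{\sigma_i}$ and $X_i$ increases $\sigma_i$ by one. Let $u_\sigma$ be the state with all spins equal to $\sigma$, and put $v_p=N^{-1/2}\sum_\sigma\omega^{-\sigma p}u_\sigma$ and $\mathcal S_r=Z_1^r$. We always take $0\le p,q<N$ and $q\equiv p+r \pmod N$, so that $v_p^\dagger\mathcal S_r=v_q^\dagger$.

### The reduced representation

For any integer $j$ define $F_j$ by

$$F_j(z^N)=z^{-j}\sum_{n=0}^{N-1}\omega^{jn}\left(\frac{1-z^N}{1-\omega^{-n}z}\right)^L. \tag{2.3}$$

Then $z^jF_j(z^N)/N$ consists of the terms of $(1+z+\dots+z^{N-1})^L$ whose degree is $j$ modulo $N$. The polynomial $F_p$ has degree $m=\lfloor((N-1)L-p)/N\rfloor$. Write its zeros as $-\tan^2(\theta_i/2)$, with $0<\theta_i<\pi$, and set

$$c_i=\cos\theta_i,\qquad D_i=\begin{pmatrix}1-k'c_i&-k'\sin\theta_i\\-k'\sin\theta_i&-1+k'c_i\end{pmatrix}.$$

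The eigenvalues of $D_i$ are $\pm\lambda_i$, where $\lambda_i=(1-2k'c_i+k'^2)^{1/2}$ lies in $(|a|,b)$. Primes denote the same quantities with $q$ in place of $p$.

The vector $v_p$ lies in a sub-space $V_p$ that reduces both $\mathcal H$ and $T$. In a suitable orthonormal basis $V_p=(\mathbb C^2)^{\otimes m}$, $v_p=(1,0)^{\otimes m}$, and [13, 1]

$$\mathcal H=2k'p+b(mN-NL+L)-N\sum_iD_i,\qquad T=g^Lx^{-p}\bigotimes_i\frac{G+D_i}{G+b}, \tag{2.4}$$

where $g=N(1-x^{-1})/(1-x^{-N})$.

Let $\delta=1$ if $p>q$ and $\delta=0$ otherwise. Put $\delta'=m+\delta-m'$, which is also 0 or 1, and

$$e(\theta)=\tan(\theta/2)\,(1+\cos\theta)^{\delta'}(1-\cos\theta)^{-\delta}.$$

The result of [2–4] is that the matrix element of $\mathcal S_r$ between $\otimes_i(1,\xi_i)\in V_p$ and $\otimes_j(1,\xi'_j)\in V_q$, for real $\xi_i,\xi'_j$, is

$$\sum_{|I|=|J|}\ \prod_{i\in I}\xi_ie(\theta_i)\frac{\prod_{j\notin J}(c_i-c'_j)}{\prod_{l\notin I}(c_i-c_l)}\ \prod_{j\in J}\frac{\xi'_j}{e(\theta'_j)}\frac{\prod_{i\notin I}(c'_j-c_i)}{\prod_{l\notin J}(c'_j-c'_l)}. \tag{2.5}$$

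Here $I\subseteq\{1,\dots,m\}$ and $J\subseteq\{1,\dots,m'\}$. This is the expansion in minors of the determinant conjectured in [1].

### The magnetization

Let $U=T^j$ for a spin $j$ rows from the lower boundary, or $U=e^{-\alpha\mathcal H}$ in the hamiltonian model. In these two cases we put, respectively,

$$E(\lambda)=\left(\frac{G-\lambda}{G+\lambda}\right)^j,\qquad E(\lambda)=e^{-2N\alpha\lambda}. \tag{2.6}$$

The magnetization is $u_0^\dagger U\mathcal S_rU'u_0/u_0^\dagger UU'u_0$, where $U'=T^M$ or $e^{-\beta\mathcal H}$. As in [1], we let $M$ or $\beta$ tend to infinity before $L$.

Let $\psi_q$ be the unit ground state of $\mathcal H$ in $V_q$, with $v_q^\dagger\psi_q>0$. By (2.4) it is also the dominant eigenvector of $T$ in $V_q$. Define

$$\mathcal M_r^{(q)}=\frac{v_p^\dagger U\mathcal S_r\psi_q}{v_q^\dagger U\psi_q}. \tag{2.7}$$

Since $u_0=N^{-1/2}\sum_qv_q$, the magnetization of the semi-infinite cylinder is a convex combination of the $\mathcal M_r^{(q)}$. Only those $q$ contribute for which the eigenvalue of $T$, or of $e^{-\mathcal H}$, on $\psi_q$ is greatest.

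## 3 The zeros of the polynomials

### Interlacing

Interlacing for polynomials of this type is known in combinatorics [15]. We give a short proof.

Note that $F_{j-N}(w)=wF_j(w)$, and that increasing $L$ by one replaces $F_j$ by $F_j+F_{j-1}+\dots+F_{j-N+1}$. Fix $w$ with $\operatorname{Im}w>0$. We claim that the $F_j(w)$ are non-zero, and that their arguments can be chosen non-increasing in $j$, with $\arg F_{j-N}=\arg F_j+\arg w$.

This holds for $L=1$, when $F_0=\dots=F_{N-1}=N$. If it holds for $L$, then $F_{j-N},\dots,F_j$ lie in order in a sector of angle less than $\pi$. Adding $F_j$ to $F_{j-1}+\dots+F_{j-N+1}$ cannot raise its argument, and adding $F_{j-N}$ cannot lower it. This gives the claim for $L+1$.

It follows that

$$\Phi(w)=F_p(w)/F_{p+r}(w)=w^\delta F_p(w)/F_q(w)$$

has non-negative imaginary part in the upper half-plane. Its zeros and poles are therefore real, simple and interlacing. In particular, the orders to which $F_0,\dots,F_{N-1}$ vanish at a negative point differ by at most one. They cannot all vanish there, because $\sum_{j=0}^{N-1}z^jF_j(z^N)=N(1+\dots+z^{N-1})^L$. So each has simple zeros.

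We now make the two lists of $\lambda$'s equally long. If $\delta=1$ we adjoin to the unprimed list an *extra* element $\lambda_1=a$, with $\theta_1=0$. It is negative when $k'>1$. If $\delta'=1$ we adjoin to the primed list the extra element $b$, with $\theta'=\pi$. Both lists then have $n=m+\delta$ elements, which we number in increasing order. Since $\Phi(1)=1$,

$$\Phi(w)=\prod_{i=1}^n\frac{\lambda^2-\lambda_i^2}{\lambda^2-\lambda_i'^2}\qquad\text{when}\qquad w=\frac{\lambda^2-a^2}{\lambda^2-b^2}. \tag{3.1}$$

The map $\lambda^2\mapsto w$ interchanges the upper and lower half-planes, so $\lambda_1\le\lambda'_1\le\lambda_2\le\dots\le\lambda'_n\le b$. Hence

$$A(\lambda)=\prod_{i=1}^n\frac{\lambda+\lambda_i}{\lambda+\lambda'_i}\qquad\text{satisfies}\qquad\frac1{A(\lambda)}=1+\sum_i\frac{d_i}{\lambda+\lambda_i},\quad d_i\ge0. \tag{3.2}$$

### Distribution for large $L$

Let $\chi$ be the indicator function of $\bigcup_i(\lambda_i,\lambda'_i)$. On $(|a|,b)$ it is, almost everywhere, the indicator of $\Phi<0$. Parametrize this interval by

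$$w=-\varrho^N,\qquad z=\varrho e^{i\pi/N},\qquad 1-z=|1-z|e^{-i\vartheta}.$$

Then $\varrho=\sin\vartheta/\sin(\vartheta_*-\vartheta)$, where $0<\vartheta<\vartheta_*=\pi-\pi/N$.

The terms $n=0,1$ of (2.3) have equal modulus. For the other terms, $|1-\omega^{-n}z|^2\ge|1-z|^2+c\varrho$. Since $\varrho/(1+\varrho)^2\ge c\min(\vartheta,\vartheta_*-\vartheta)$, we find that $F_j(w)$ is a positive multiple of

$$\cos(L\vartheta-\pi j/N)+O\big(e^{-cL\min(\vartheta,\vartheta_*-\vartheta)}\big).$$

The error term can affect the sign only on a set of $\vartheta$ of measure $O(1/L)$, as one sees by summing over periods. The cosines for $j=p$ and $j=p+r$ have opposite signs on a fraction $\nu$ of each period. Therefore, on any interval,

$$\Big|\int(\chi-\nu)\,d\vartheta\Big|\le C/L. \tag{3.3}$$

For fixed $k'$, it follows that $\chi$ tends weakly to the constant $\nu$ on $(|a|,b)$. Since $\log A(\lambda)$ is the integral of $-\chi(\tilde\lambda)/(\lambda+\tilde\lambda)$,

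$$A(\lambda)\to\left(\frac{\lambda+|a|}{\lambda+b}\right)^{\nu}\left(\frac{\lambda+a}{\lambda+|a|}\right)^{\delta} \tag{3.4}$$

locally uniformly for $\lambda>\max(0,-a)$.

## 4 The cylinder of finite circumference

Put $s_i=\xi_i\tan(\theta_i/2)$ and $s'_j=\xi'_j\cot(\theta'_j/2)$, with $s=0$ or $s'=0$ for an extra element. On pairs $(f,\tilde f)$ of polynomials of degree less than $n$, consider the $2n$ linear forms

$$\ell_i=f(\lambda_i^2)+s_i\tilde f(\lambda_i^2),\qquad \ell'_j=\tilde f(\lambda_j'^2)-s'_jf(\lambda_j'^2).$$

Their determinant, in the coordinates $f(\lambda_i^2)$, $\tilde f(\lambda_j'^2)$, is the sum (2.5). Indeed, the coefficient of $\prod_Is_i\prod_Js'_j$ is a product of two ratios of Vandermonde determinants, and $\lambda^2$ is linear in $\cos\theta$. The extra elements supply the factors $1\pm\cos\theta$ in $e(\theta)$.

Now introduce

$$P(\lambda)=(b-\lambda)f(\lambda^2)+(\lambda+a)\tilde f(\lambda^2),$$

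which is an arbitrary polynomial of degree less than $2n$. For the vector $\psi_q$, diagonalizing $D'_j$ gives $s'_j=-(b-\lambda'_j)/(\lambda'_j+a)$. Thus

$$\ell'_j=P(\lambda'_j)/(\lambda'_j+a).$$

By (2.4), $U$ acts on $V_p$ as a multiple of $\otimes_i\varphi(D_i)$, where $\varphi(-\lambda)/\varphi(\lambda)=E(\lambda)$. With $\lambda=\lambda_i$,

$$\varphi(D_i)_{11}=\frac{\varphi(\lambda)(\lambda+a)(\lambda+b)+\varphi(-\lambda)(\lambda-a)(b-\lambda)}{4\lambda},$$

$$\varphi(D_i)_{12}\tan\frac{\theta_i}2=-\frac{[\varphi(\lambda)-\varphi(-\lambda)](\lambda^2-a^2)}{4\lambda}.$$

By multilinearity we may use these two numbers in place of $1$ and $s_i$. This gives

$$\ell_i=\varphi(\lambda_i)\frac{\lambda_i+a}{4\lambda_i}\left[P(-\lambda_i)+E(\lambda_i)\frac{\lambda_i-a}{\lambda_i+a}P(\lambda_i)\right]. \tag{4.1}$$

For an extra element, $\ell_1=P(-a)/2$.

We take as new coordinates the values of $P$ at the $2n$ distinct points $-\lambda_i$, $\lambda'_j$, and express $P(\lambda_i)$ in terms of them by Lagrange interpolation. The coefficient of $P(-\lambda_l)$ is $\Pi(\lambda_i)/[(\lambda_i+\lambda_l)\Pi'(-\lambda_l)]$, where $\Pi(\lambda)=\prod_l(\lambda+\lambda_l)(\lambda-\lambda'_l)$. Also $\Pi(\lambda_i)/\Pi'(-\lambda_i)=A(\lambda_i)d_i$. After a diagonal similarity transformation, the determinant is the product of $\prod\varphi(\lambda_i)$, a factor independent of $U$, and

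$$\tau[E]=\det\left[\delta_{il}+\frac{\rho_iE(\lambda_i)}{\lambda_i+\lambda_l}\right], \tag{4.2}$$

where

$$\rho_i=\frac{\lambda_i-a}{\lambda_i+a}A(\lambda_i)d_i=2\lambda_i\,\frac{\lambda_i-a}{\lambda_i+a}\,\frac{\lambda'_i-\lambda_i}{\lambda'_i+\lambda_i}\prod_{l\ne i}\frac{(\lambda_l+\lambda_i)(\lambda'_l-\lambda_i)}{(\lambda_l-\lambda_i)(\lambda'_l+\lambda_i)}\ \ge0. \tag{4.3}$$

An extra element $\lambda_1$ is omitted from $\prod\varphi(\lambda_i)$ and from the rows and columns of (4.2). It is kept in the product in (4.3).

When $U=1$ the ratio (2.7) is one. If $\Theta_p$ is the eigenvalue of $U$ on $\psi_p$, we therefore have

$$\mathcal M_r^{(q)}=\frac{\Theta_p}{\Theta_q}\,\frac{\tau[E]}{\tau[1]}. \tag{4.4}$$

From (2.1), (2.4) and $q-p=r-N\delta$,

$$\frac{\Theta_p}{\Theta_q}=[x^rA(G)]^j\qquad\text{or}\qquad\exp\Big\{-N\alpha\Big[\sum_i(\lambda'_i-\lambda_i)-\nu(b-a)\Big]\Big\}. \tag{4.5}$$

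### The normalization

For $\varphi=1$ the determinant of the forms, in the original coordinates, is one. The map from the coefficients of $(f,\tilde f)$ to those of $P$ has determinant $\pm(a+b)^n=\pm2^n$. The rest of the change of coordinates consists of three Vandermonde determinants. Since $\tau[1]>0$, we obtain

$$\frac1{\tau[1]}=\Omega_n(a;\lambda,\lambda')=\prod_{i=1}^n\frac{(\lambda_i+a)(\lambda_i+\lambda'_i)}{2\lambda_i(\lambda'_i+a)}\prod_{i<l}\frac{(\lambda_i+\lambda'_l)(\lambda'_i+\lambda_l)}{(\lambda_i+\lambda_l)(\lambda'_i+\lambda'_l)}. \tag{4.6}$$

If $\delta=1$, the factor $i=1$ of the first product is to be read as 1. For $a>0$, (4.6) can be written

$$\log\Omega_n=\int\chi(\lambda)\Big(\frac1{2\lambda}-\frac1{\lambda+a}\Big)d\lambda+\frac12\iint\frac{\chi(\lambda)\chi(\tilde\lambda)}{(\lambda+\tilde\lambda)^2}\,d\lambda\,d\tilde\lambda. \tag{4.7}$$

Letting $\alpha\to\infty$ in (4.4) gives $1/\tau[1]=(v_p^\dagger\psi_p)(\psi_p^\dagger\mathcal S_r\psi_q)/(v_q^\dagger\psi_q)$. We multiply this by the same relation with $(p,q,r)$ replaced by $(q,p,N-r)$, and find

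$$\psi_p^\dagger\mathcal S_r\psi_q=(\tau_{pq}[1]\,\tau_{qp}[1])^{-1/2}. \tag{4.8}$$

The left side is Baxter's finite-$L$ order parameter, and (4.8) is a form of the factorization in [3, 6].

## 5 The half-plane

### Relative determinants

Let $e_\lambda(u)=e^{-\lambda u}$, regarded as a vector in $L^2(0,\infty)$. For a measure $\rho$ put $K[\rho]=\int e_\lambda\otimes e_\lambda\,d\rho(\lambda)$. Its trace norm is at most $\int|d\rho|/2\lambda$. If $\rho\ge0$ has a bounded density, then $K[\rho]$ is positive, and it is bounded by Hilbert's inequality. If $\rho_L$ has mass $\rho_i$ at $\lambda_i$, then $\tau[E]=\det(1+K[E\rho_L])$.

At criticality the limiting operators are not of trace class, so we use

$$\mathcal D(\tilde\rho,\rho)=\det\big(1+K[\tilde\rho-\rho]\,(1+K[\rho])^{-1}\big).$$

For positive measures this is multiplicative: $\mathcal D(\hat\rho,\rho)=\mathcal D(\hat\rho,\tilde\rho)\mathcal D(\tilde\rho,\rho)$. Differentiating along the segment from $\rho$ to $\tilde\rho$, and using $\|(1+K)^{-1}\|\le1$, gives

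$$|\log\mathcal D(\tilde\rho,\rho)|\le\int\frac{|d\tilde\rho-d\rho|}{2\lambda}. \tag{5.1}$$

We also need a continuity property. Suppose that positive measures $\rho^{(n)}$ on $[0,b]$, each with $K_n=K[\rho^{(n)}]$ bounded, converge weakly to a measure $\rho$ of bounded density. If $E$ is smooth and $E(0)=1$, then

$$\mathcal D(E\rho^{(n)},\rho^{(n)})\to\mathcal D(E\rho,\rho). \tag{5.2}$$

To see this, note that $(E(\lambda)-1)e_\lambda\otimes e_\lambda$ is bounded and continuous in trace norm on $(0,b]$. Hence $K[(E-1)\rho^{(n)}]$ converges in trace norm. Similarly $K_n\phi\to K[\rho]\phi$ for each $\phi$ of compact support and zero integral, because $e_\lambda\langle e_\lambda,\phi\rangle$ is bounded and continuous. Such $\phi$ are dense, and the $(1+K_n)^{-1}$ are contractions. By the resolvent identity they converge strongly to $(1+K[\rho])^{-1}$. The product inside the determinant then converges in trace norm, which proves (5.2).

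### The limit $L\to\infty$

First let $a\ge0$, and put $\gamma=\sin(\pi\nu)/\pi$. We have

$$\left(\frac{\lambda+b}{\lambda+a}\right)^\nu=1+\gamma\int_a^b\left(\frac{b-\tilde\lambda}{\tilde\lambda-a}\right)^\nu\frac{d\tilde\lambda}{\lambda+\tilde\lambda}.$$

By (3.2) and (3.4), the positive measure with masses $d_i$ at $\lambda_i$ converges weakly to the measure in this integral. The factor multiplying $d_i$ in (4.3) is at most one, and it converges locally uniformly for $\lambda>0$. So $\rho_L$ converges weakly to

$$d\rho=\gamma\left(\frac{\lambda-|a|}{\lambda+|a|}\right)^{1-\nu}\left(\frac{b-\lambda}{b+\lambda}\right)^{\nu}d\lambda,\qquad|a|<\lambda<b. \tag{5.3}$$

The ratio (4.5) tends to one, so all the $\mathcal M_r^{(q)}$ have the same limit.

Now let $a<0$. The ratio (4.5) then tends to $E(|a|)^{(p-q)/N}$. For large $L$ only $q=0$ contributes to the magnetization, and for it $p=N-r$ and $\delta=1$. In (4.3) the factor $(\lambda_1+\lambda_i)/(\lambda_1-\lambda_i)$ cancels the explicit dependence on $a$. We may therefore replace $a$ by $|a|$ in both places, and (5.3) again holds.

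From (4.4) and (5.2), the half-plane magnetization is, for every $k'>0$,

$$\boxed{\ \mathcal M_r=E(a_-)^{1-\nu}\,\mathcal D(E\rho,\rho),\qquad a_-=\max(k'-1,0).\ } \tag{5.4}$$

For $k'\ne1$ the operator $K[\rho]$ is of trace class. Putting $\chi=\nu$ in (4.7) gives $\det(1+K[\rho])=[4|a|b/(|a|+b)^2]^{-\Delta}$. With $\bar k=\min(k',1/k')$, the Fredholm expansion and Cauchy's determinant turn (5.4) into the convergent series

$$\mathcal M_r=(1-\bar k^2)^\Delta E(a_-)^{1-\nu}\sum_{l=0}^\infty\frac1{l!}\int\prod_{i<i'}\left(\frac{\lambda_i-\lambda_{i'}}{\lambda_i+\lambda_{i'}}\right)^2\prod_{i=1}^l\frac{E(\lambda_i)\,d\rho(\lambda_i)}{2\lambda_i}. \tag{5.5}$$

### Consequences

In the hamiltonian model with $k'<1$, the term $l=1$ gives, as $\alpha\to\infty$,

$$\frac{\mathcal M_r}{(1-k'^2)^\Delta}-1\sim\frac{(1-\nu)\,k'^{\nu}}{\Gamma(\nu)}\,\frac{e^{-2Na\alpha}}{(4Na\alpha)^{2-\nu}}.$$

The power $3/2$ of the Ising model thus becomes $2-r/N$. The profiles for $r$ and $N-r$ differ unless $2r=N$, although their bulk values agree.

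For $k'>1$, rescaling $\lambda$ in (5.5) gives the exact duality

$$\mathcal M_r(\alpha;k')=e^{-2(N-r)(k'-1)\alpha}\,\mathcal M_r(k'\alpha;1/k').$$

## 6 The critical point

Let $k'=1$ and $\zeta=(2-\lambda)/(2+\lambda)$. For $s\ge1$ let $\rho_{(s)}$ be the measure $\gamma\zeta^{s-1}d\lambda$ on $(0,2)$, so that (5.3) is $\rho_{(1+\nu)}$.

In the orthonormal Laguerre basis $2(-1)^le^{-2u}L_l(4u)$, the vector $e_\lambda$ has components $2\zeta^l/(\lambda+2)$. Hence $K[\rho_{(s)}]=\gamma H_s$, where $H_s$ is the generalized Hilbert matrix with entries $1/(l+l'+s)$, $l,l'\ge0$.

Deleting the first row and column changes $s$ to $s+2$. This remains true if the measures are restricted to $\lambda>\epsilon$, when the operators are of trace class. We apply Cramer's rule and let $\epsilon\to0$, using (5.2) and the strong convergence established with it. The result is

$$\mathcal D(\rho_{(s+2)},\rho_{(s)})=[(1+\gamma H_s)^{-1}]_{00}.$$

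The matrix $H_s$ is unitarily equivalent to multiplication by $\pi/\cosh\pi\xi$ on $\xi>0$. In this variable the spectral measure of the first basis vector is $2\xi\tanh(\pi\xi)\,|\Gamma(s-\frac12+i\xi)|^2d\xi/\Gamma(s)^2$ [16, 17]. Thus

$$\mathcal D(\rho_{(s+2)},\rho_{(s)})=\int_0^\infty\frac{2\xi\sinh\pi\xi}{\cosh\pi\xi+\sin\pi\nu}\,\frac{|\Gamma(s-\frac12+i\xi)|^2}{\Gamma(s)^2}\,d\xi.$$

Put $\xi=2u$ and use the reflection and duplication formulae. The right side becomes $4^s/(2\pi\Gamma(s)^2)$ times Wilson's integral [18]

$$\frac1{2\pi}\int_0^\infty\left|\frac{\prod_{l=1}^4\Gamma(a_l+iu)}{\Gamma(2iu)}\right|^2du=\frac{\prod_{l<l'}\Gamma(a_l+a_{l'})}{\Gamma(a_1+a_2+a_3+a_4)}\qquad(a_l>0),$$

with parameters $\frac s2-\frac14$, $\frac s2+\frac14$, $\frac14+\frac\nu2$ and $\frac34-\frac\nu2$. Two further duplications give

$$\mathcal D(\rho_{(s+2)},\rho_{(s)})=\frac{\Gamma(s+\nu)\,\Gamma(s+1-\nu)}{\Gamma(s)\,\Gamma(s+1)}. \tag{6.1}$$

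Now take $G=2$, that is, $x=2^{1/N}$. For $N=2$ this is the isotropic critical Ising lattice. Then $E=\zeta^j$, and the magnetization in row $j$ satisfies $\mathcal M_r(0)=1$ and

$$\frac{\mathcal M_r(j+2)}{\mathcal M_r(j)}=\frac{\Gamma(j+1+2\nu)\,\Gamma(j+2)}{\Gamma(j+1+\nu)\,\Gamma(j+2+\nu)}. \tag{6.2}$$

Let $\mathsf G$ be the Barnes function, for which $\mathsf G(z+1)=\Gamma(z)\mathsf G(z)$, and define

$$\mathcal G(z)=\frac{\mathsf G(z+\frac12+\nu)\,\mathsf G(z+1+\nu)\,\mathsf G(z+1)\,\mathsf G(z+\frac32)}{\mathsf G(z+\frac{1+\nu}2)\,\mathsf G(z+1+\frac\nu2)^2\,\mathsf G(z+\frac{3+\nu}2)}.$$

By duplication, $\mathcal G(j/2)$ also obeys (6.2). The shifts in the numerator and denominator have equal sums, and the sums of their squares differ by $-2\Delta$. The asymptotic expansion of $\mathsf G$ therefore gives $\mathcal G(z)\sim z^{-\Delta}$.

The ratio $\mathcal M_r(j)/\mathcal G(j/2)$ depends at most on the parity of $j$. Its two values agree, because (5.1) shows that $\mathcal M_r(j+1)/\mathcal M_r(j)\to1$. Hence, in every row,

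$$\boxed{\ \mathcal M_r(j)=\mathcal G(j/2)/\mathcal G(0).\ } \tag{6.3}$$

For general $G$ put $z=j/G$, and in the hamiltonian model put $z=N\alpha$. In either case $\int_0^2|E-\zeta^{\lfloor2z\rfloor}|\,d\lambda/\lambda\to0$ as $z\to\infty$, by dominated convergence in the variable $z\lambda$. From (5.1) and (6.3),

$$\boxed{\ \mathcal M_r\sim\frac{\mathsf G(\frac{1+\nu}2)\,\mathsf G(1+\frac\nu2)^2\,\mathsf G(\frac{3+\nu}2)}{\mathsf G(\frac12+\nu)\,\mathsf G(1+\nu)\,\mathsf G(\frac32)}\ z^{-r(N-r)/2N^2}.\ } \tag{6.4}$$

## 7 The Painlevé equation

In this section and the next we use the hamiltonian model. Let $k'\to1$ with $t=2N|a|\alpha>0$ fixed. After rescaling $\lambda$ by $|a|$, the operator in (5.5) converges in trace norm. So

$$\frac{\mathcal M_r}{(2|a|)^\Delta}\to\begin{cases}\mathcal T(t),&k'\uparrow1,\\ e^{-(1-\nu)t}\,\mathcal T(t),&k'\downarrow1,\end{cases} \tag{7.1}$$

where $\mathcal T(t)$ is the series in (5.5) with $E\,d\rho$ replaced by

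$$\gamma\left|\frac{\lambda-1}{\lambda+1}\right|^{\kappa}e^{-t\lambda}\,d\lambda \tag{7.2}$$

on $(1,\infty)$, and $\kappa=1-\nu$. We call this case A.

In case B we take $k'=1$, $t=4N\alpha$ and $\mathcal T(t)=\mathcal M_r$. After rescaling $\lambda$ by 2, the measure is (7.2) on $(0,1)$ with $\kappa=\nu$. We cut it off at $\lambda=\epsilon$ and call the resulting series $\mathcal T_\epsilon(t)$. By (5.2), $\mathcal T_\epsilon(t)/\mathcal T_\epsilon(0)\to\mathcal T(t)$.

Kernels like that of case A occur in the work of McCoy, Tracy and Wu on Painlevé III [19]. We treat both cases together, combining the KdV equation with an integration by parts in the manner of [20].

The normalized series is a probability measure on finite sets $\{\lambda_i\}$. Put $Q_l=\sum_i\lambda_i^l$ and $h=\langle Q_1\rangle$. Then $-h$ is the logarithmic derivative of the series, and $\langle Q_1^2\rangle=h^2-\dot h$, where dots denote $d/dt$.

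Insert a factor $e^{-t_3\lambda^3}$ in (7.2). For a finite discrete measure the series is Hirota's multi-soliton tau function [21], whose logarithm $F$ satisfies $F_{tt_3}=F_{tttt}+6F_{tt}^2$. At $t_3=0$ this is an identity among moments, so it extends to our measures by discrete approximation. It reads

$$\frac d{dt}\langle Q_3\rangle=\dddot h-6\dot h^2. \tag{7.3}$$

Next multiply each integrand of the series by $\lambda_i^3-\lambda_i$, differentiate with respect to $\lambda_i$, and sum over $i$. The effect is to multiply the integrand by

$$\sum_i\big[2\lambda_i^2+2\kappa\lambda_i-t(\lambda_i^3-\lambda_i)\big]+4\sum_{i<i'}\lambda_i\lambda_{i'}=2Q_1^2+(2\kappa+t)Q_1-tQ_3.$$

On integrating we get

$$2(h^2-\dot h)+(2\kappa+t)h-t\langle Q_3\rangle=\Xi, \tag{7.4}$$

where $\Xi$ is the boundary term. It is zero in case A, and it is $-\epsilon(1-\epsilon^2)\,\partial_\epsilon\log\mathcal T_\epsilon$ in case B.

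In case B the relative determinants are entire in $t$ and $t_3$, locally bounded uniformly in $\epsilon$, and convergent by (5.2). All their derivatives therefore converge as $\epsilon\to0$, and by (7.4) so does $\Xi$. To find its limit, compare the cut-off measure with (5.3) for $a/b=\epsilon$, rescaled by $b$. The right side of (5.1) stays bounded, so $\log\mathcal T_\epsilon=\Delta\log(1/\epsilon)+O(1)$. The limit of $\Xi$ must then be $\Delta$.

In both cases we now have (7.3) and (7.4), with $h=-\dot{\mathcal T}/\mathcal T$ and $\Xi$ constant. Put $\ell=\kappa^2+2\Xi$, so that

$$(\kappa,\ell)=\big(1-\nu,\,(1-\nu)^2\big)\ \text{ in case A},\qquad(\kappa,\ell)=(\nu,\nu)\ \text{ in case B}.$$

Eliminating $\langle Q_3\rangle$ and setting $S=th+\kappa t/2$ gives

$$t^2\dddot S-t\ddot S-6t\dot S^2+8S\dot S-t^2\dot S+tS-\tfrac12\ell t=0.$$

Define

$$u=-\frac{t^2}4,\qquad\sigma(u)=\frac S2-\frac\ell4=-\frac t2\frac d{dt}\log\mathcal T+\frac{\kappa t-\ell}4. \tag{7.5}$$

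With primes now denoting $d/du$, the equation becomes

$$2u^2\sigma'''+2u\sigma''-12u\sigma'^2+8\sigma\sigma'+2u\sigma'-\sigma+(2\ell-\tfrac12)\sigma'=0.$$

After multiplication by $\sigma''$ this integrates to

$$\boxed{\ (u\sigma'')^2+\sigma'(4\sigma'-1)(\sigma-u\sigma')+(\ell-\tfrac14)\,\sigma'^2=\kappa^2/16.\ } \tag{7.6}$$

The constant on the right is fixed by letting $t\to\infty$. For $l\ge1$ the $l$th $t$-derivative of $K$ has trace norm $O(t^{-l})$, so $h$, $t\dot h$ and $t^2\ddot h$ are $O(1/t)$. Hence $\sigma'\sim-\kappa/2t$, $\sigma-u\sigma'\sim\kappa t/8$ and $u\sigma''\to0$, which gives $\kappa^2/16$.

Equation (7.6) is the $\sigma$-form of Painlevé III [22]. In case B it holds at every $\alpha>0$, with no scaling limit.

## 8 Finite-size scaling

We return to (4.4) and let $L\to\infty$ with

$$\varepsilon=L^{-N/2},\qquad 1-k'=\eta\,\varepsilon,\qquad 2N\alpha=t/\varepsilon, \tag{8.1}$$

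where $\eta\in\mathbb R$ and $t>0$ are fixed. Write $\Lambda=\lambda/\varepsilon$ and $B=b/\varepsilon$, so that $B\sim2L^{N/2}$. Constants may now depend on $\eta$.

### The limiting zeros

Since $(1+z+\dots+z^{N-1})^L\to e^{\zeta}$ locally uniformly when $z=\zeta/L$,

$$\frac{F_j(u/L^N)}{NL^j}\to f_j(u)=\sum_{l=0}^\infty\frac{u^l}{(Nl+j)!},\qquad0\le j<N,$$

also locally uniformly. The $f_j$ are Mittag-Leffler functions of order $1/N$, so they have infinitely many zeros. These are negative, by Hurwitz's theorem. They are simple by the argument of section 3, because $\sum_j\zeta^jf_j(\zeta^N)=e^\zeta\ne0$.

Let $-u_1>-u_2>\cdots$ be the zeros of $u^\delta f_p(u)$, and let $-u'_1>-u'_2>\cdots$ be those of $f_q$. Then $\lambda_i/\varepsilon$ and $\lambda'_i/\varepsilon$ converge to

$$\Lambda_i=(\eta^2+4u_i)^{1/2},\qquad\Lambda'_i=(\eta^2+4u'_i)^{1/2}, \tag{8.2}$$

except that $\Lambda_1=\eta$ if $\delta=1$. We take the three factors of (4.4) in turn.

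### The denominator

For $\Lambda\ge\lambda_2/\varepsilon$ put $X(\Lambda)=\int_\Lambda^B(\chi-\nu)\,d\tilde\Lambda/\tilde\Lambda$. In the notation of section 3,

$$\lambda^2=\frac{a^2+b^2\varrho^N}{1+\varrho^N},\qquad\frac{d\varrho}{d\vartheta}=\frac{1-2\varrho\cos(\pi/N)+\varrho^2}{\sin(\pi/N)}.$$

So $d\log\lambda/d\vartheta$ lies between $0$ and $C/\varrho$. It is a rational function of $\varrho$ of bounded degree, and hence has a bounded number of monotonic pieces. By (3.3) and the second mean value theorem, $|X|\le C/(L\varrho)$. Since $\Lambda^2-\eta^2\le b^2(L\varrho)^N$ and $\Lambda_2>|\eta|$,

$$|X(\Lambda)|\le C\Lambda^{-2/N} \tag{8.3}$$

uniformly in $L$. As $\chi$ converges on bounded intervals, (8.3) also shows that $X$ converges pointwise to a function $X_\infty$ with the same bound.

The product (4.6) is homogeneous of degree zero, so we may use scaled variables in it. Consider first the factors involving the index 1. The one in the first product converges. The others form the exponential of

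$$\int_{\lambda_2/\varepsilon}^B\chi\left(\frac1{\Lambda+\lambda_1/\varepsilon}-\frac1{\Lambda+\lambda'_1/\varepsilon}\right)d\Lambda,$$

which converges by dominated convergence.

The logarithm of the remaining factors is (4.7), in scaled variables, with both integrals taken over $(\lambda_2/\varepsilon,B)$. This holds for either sign of $\eta$. Substitute $\chi=\nu-\Lambda\,dX/d\Lambda$ and sort the terms by their degree in $X$.

- The terms without $X$ equal $-\Delta\log B$ plus a convergent quantity.
- In the linear terms, $-dX/d\Lambda$ multiplies
$$\frac12-\frac\Lambda{\Lambda+\eta}+\frac{\nu\Lambda}{\Lambda+\lambda_2/\varepsilon}-\frac{\nu\Lambda}{\Lambda+B}.$$
This is bounded and its derivative is $O(1/\Lambda)$, uniformly in $B$.
- The quadratic term has the bounded kernel $\Lambda\tilde\Lambda/2(\Lambda+\tilde\Lambda)^2$. Its first derivatives are $O(1/\Lambda)$ and $O(1/\tilde\Lambda)$, and its mixed derivative is $O(1/\Lambda\tilde\Lambda)$.

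We integrate by parts, noting that $X(B)=0$. By (8.3) the linear and quadratic terms then converge by dominated convergence. Thus $B^\Delta/\tau[1]$ has a finite positive limit.

The same argument applies to the product formed from the first $n$ of the limiting values (8.2), with $B=\Lambda'_n$. In that case $X(\Lambda)=X_\infty(\Lambda)-X_\infty(B)$, which obeys (8.3) and tends to $X_\infty$. The two limits are therefore equal:

$$\lim_{L\to\infty}\frac{(2L^{N/2})^\Delta}{\tau[1]}=Y_{pq}(\eta)=\lim_{n\to\infty}(\Lambda'_n)^\Delta\,\Omega_n(\eta;\Lambda,\Lambda'),\qquad0<Y_{pq}(\eta)<\infty. \tag{8.4}$$

### The numerator

The factors $l>i$ in (4.3) form the exponential of $\int_{\lambda_{i+1}}^b2\lambda_i\chi\,d\lambda/(\lambda^2-\lambda_i^2)$. By dominated convergence, $\rho_i/\varepsilon\to R_i$, where $R_i$ is the last expression in (4.3) with $a,\lambda,\lambda',n$ replaced by $\eta,\Lambda,\Lambda',\infty$.

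To control large $i$, put $\lambda_*=(2|\eta|+1)\varepsilon$. For $\lambda\ge\lambda_*$, interlacing gives $d\log A/d\lambda\le1/(\lambda+\lambda_1)$, so $A(\lambda)\le2\lambda A(\lambda_*)/\lambda_*$. In this range we also have $(\lambda-a)/(\lambda+a)\le3$. Using (3.2),

$$\sum_{\lambda_i\ge\lambda_*}\frac{\rho_i/\varepsilon}{(\lambda_i/\varepsilon)^2}\le\frac{12\,\varepsilon A(\lambda_*)}{\lambda_*}\sum_i\frac{d_i}{\lambda_*+\lambda_i}\le12.$$

The tails of $\sum_i\rho_iE(\lambda_i)/2\lambda_i$ are therefore uniformly small. The rescaled operators converge in trace norm, and $\tau[E]$ converges to the corresponding infinite determinant.

### The ratio of eigenvalues

Put $\lambda=i\varepsilon\xi$ in (3.1), so that $w=(\xi^2+\eta^2)/(\xi^2+B^2)$. Integrating the logarithm over $\xi$ gives

$$\frac1\varepsilon\Big[\sum_i(\lambda'_i-\lambda_i)-\nu(b-a)\Big]=(\delta-\nu)(|\eta|-\eta)-\frac1\pi\int_0^\infty\log\frac{\Phi(w)}{w^\nu}\,d\xi.$$

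For $z=w^{1/N}$ in $(0,1)$, the terms $n\ne0$ of (2.3) are smaller than the term $n=0$ by a factor $O((1-z)e^{-cLz})$. Hence the integrand is $O(\exp(-c\,\xi^{2/N}))$ for large $\xi\le B$, and the range $\xi>B$ contributes $O(Be^{-cL})$. On bounded ranges the difference between the integrand and its limit tends uniformly to zero. The left side thus converges to

$$\varpi_{pq}(\eta)=(\delta-\nu)(|\eta|-\eta)-\frac1\pi\int_0^\infty\log\frac{u^{\delta-\nu}f_p(u)}{f_q(u)}\,d\xi,\qquad u=\frac{\xi^2+\eta^2}4. \tag{8.5}$$

This is a finite-size energy correction of the kind studied in [13].

### The scaling functions

Collecting the three factors, in the limit (8.1) we have

$$\boxed{\ (2L^{N/2})^\Delta\,\mathcal M_r^{(q)}\to Y_{pq}(\eta)\,e^{-t\varpi_{pq}(\eta)/2}\,\det\left[\delta_{il}+\frac{R_i\,e^{-t\Lambda_i}}{\Lambda_i+\Lambda_l}\right]_{i,l>\delta}.\ } \tag{8.6}$$

From (4.8) and (8.4), Baxter's finite-$L$ order parameter satisfies

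$$\boxed{\ \psi_p^\dagger\mathcal S_r\psi_q\sim2^{-\Delta}\,[Y_{pq}(\eta)\,Y_{qp}(\eta)]^{1/2}\ L^{-r(N-r)/4N}.\ } \tag{8.7}$$

Both hold for every real $\eta$, including the critical point $\eta=0$.

## 9 Summary

When one end of the cylinder is at infinity, Baxter's determinant reduces to the ratio (4.4) of two soliton tau functions with non-negative weights $\rho_i$. This positivity allows the large-$L$ limit to be taken at all temperatures, and gives the profile (5.4). At criticality the magnetization decays with exponent $r(N-r)/2N^2$ in the distance from the boundary, and with exponent $r(N-r)/4N$ in the circumference. The two coincide only for the Ising model. The scaling functions are given by (7.1), (7.6) and (8.6).

These results concern the fixed-spin boundary conditions of [1], which select the sub-spaces $V_p$. For $N>2$ and $k'$ near 1, the lowest eigenvector of the periodic hamiltonian can lie outside these sub-spaces [23], so we make no claim about toroidal boundary conditions. We have also not treated a strip of finite height, or found a closed form for the product $Y_{pq}(0)$.
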